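\documentclass{svmult}
\usepackage{amsmath}

\begin{document}

\title*{The Harmonics of the Axion Potential and Very Light Axions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
I compute the higher Fourier harmonics of the QCD axion potential. These fix
the mass of axions made light by a $Z_N$ symmetry, for which the accepted
formula is $m_a^2\propto N^{3/2}(m_u/m_d)^N$. I show that this leading order
formula is unstable: relative to it, the $k$-th chiral correction grows like
$N^{3k/2}$. The two leading terms at large $N$ are obtained at every order of
chiral perturbation theory. They involve only one higher order constant,
$\ell_7$, and sum to a function which grows exponentially. For
$\ell_7=2.5\times10^{-3}$, $m_a^2$ is raised by a factor 4 at $N=25$ and by a
factor 25 at $N=47$. I also solve the classical effective Lagrangian with the
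anomaly mass term, for any number of flavors. There I find the exact decay rate
of the harmonics, and prove that CP is conserved at a minimum of the $Z_N$
potential for every odd $N$.
\end{abstract}

\section{The Axion Potential and Its Harmonics}

The Peccei-Quinn mechanism \cite{PQ} turns the vacuum angle of QCD into a field,
$\theta=\bar\theta+a/f_a$, whose quantum is the axion \cite{WW}. The vacuum
energy $V(\theta)$ then becomes a potential. Its minimum at $\theta=0$ solves the
strong CP problem, and its curvature gives $m_a^2f_a^2$. In Peccei's review
\cite{Peccei} this potential is represented by a cosine, and $m_a$ is derived
from the quadratic part of an effective Lagrangian \cite{BPY} containing a quark
mass term and an anomaly mass term.

The potential is in fact a full Fourier series, which I write as
\begin{equation}
V(\theta)=v_0+\sum_{n\geq1}(-1)^n\,v_n\cos n\theta .
\label{fourier}
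\end{equation}
For the ordinary axion the high harmonics hardly matter. Hook \cite{Hook},
however, found a setting in which they are all that remains. If $N$ copies of the
Standard Model are permuted by a $Z_N$ symmetry which also shifts $\theta$ by
$2\pi/N$, the potential is
\begin{equation}
V_N(\theta)=\sum_{j=0}^{N-1}V\Big(\theta+\frac{2\pi j}{N}\Big)
=Nv_0+N\sum_{j\geq1}(-1)^{jN}v_{jN}\cos jN\theta .
\label{VN}
\end{equation}
For large odd $N$ one has $m_a^2f_a^2\simeq N^3v_N$, and the axion is
exponentially light.

Let $\mu_f=m_f|\langle\bar qq\rangle|$, where the condensate, like the pion decay
constant $F$ below, is taken in the chiral limit. I shall use the abbreviations
\begin{equation}
z=\frac{m_u}{m_d}<1,\qquad \kappa_0=\ln\frac1z,\qquad
D=\mu_d^2-\mu_u^2,\qquad c=\frac{1+z^2}{1-z^2}.
\end{equation}
At leading order, with two flavors, the potential is \cite{DV}
\begin{equation}
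V_0(\theta)=-\sqrt{\mu_u^2+\mu_d^2+2\mu_u\mu_d\cos\theta}\,.
\label{V0}
\end{equation}
Di Luzio, Gavela, Qu\'ilez and Ringwald \cite{DGQR} computed its harmonics and
obtained, for large $N$,
\begin{equation}
m_a^2f_a^2\simeq\sqrt{\frac D\pi}\;N^{3/2}z^N,\qquad
\sqrt D\simeq m_\pi^2f_\pi^2\sqrt{\frac{1-z}{1+z}} .
\label{old}
\end{equation}
This is the formula in current use \cite{white}. It is applied up to $N=47$ and
beyond. Does QCD really predict it?

\section{Approaches to the Higher Harmonics}

Earlier work bears on this question in three ways:

\noindent i. Analyticity in $\theta$

\noindent ii. Effective Lagrangians which include the $\eta$ and $\eta'$

\noindent iii. Higher orders of chiral perturbation theory

The first approach is that of \cite{Hook,DGQR}. A function analytic in a strip
has exponentially small harmonics, and it was argued in \cite{DGQR} that chiral
corrections therefore cannot spoil the suppression. This argument, however, does
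not protect the width of the strip, and the width multiplies $N$ in the exponent.

The second approach goes back to Witten \cite{Witten} and to Di Vecchia and
Veneziano \cite{DV}. The resulting vacuum structure at real $\theta$ is
well understood \cite{DRVY}, but to my knowledge the high harmonics have not been
extracted. In Sect.~\ref{exact} I show that they are the moments of a positive
function, Eq.~(\ref{moments}). They fall like $n^{-5/2}e^{-n\kappa}$, with an
explicit $\kappa$ which is strictly smaller than $\kappa_0$.

The third approach is model independent. The potential is known at
next-to-leading order \cite{GM,GHPV,Lu} and its curvature at one order beyond
\cite{GV}. The corrections to the ordinary axion mass are a few per cent, which
makes Eq.~(\ref{old}) look safe. There is a warning, though, in Smilga's
observation \cite{Smilga} that for $m_u=m_d$ and $\theta=\pi$, where $V_0$
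vanishes, the vacuum is decided by the higher order constant $\ell_7$. For
$m_u\neq m_d$, $V_0$ vanishes instead at $\theta=\pi\pm i\kappa_0$, and these are
just the points which control the high harmonics. In Sect.~\ref{chpt} I sum the
dominant terms there to all orders. The principal result is Eq.~(\ref{main}),
which leads to the new mass formula (\ref{new}).

\section{The Anomaly Term and the Exact Potential}
\label{exact}

For $N_f\geq2$ flavors, with $\mu_u<\mu_d\leq\mu_s\leq\dots$, the vacuum of the
effective Lagrangian is described by one phase per flavor \cite{Witten,DV,DRVY}:
\begin{equation}
V(\theta)=\min_{\phi_f}\Big[-\sum_f\mu_f\cos\phi_f
+\frac\tau2\Big(\theta-\sum_f\phi_f\Big)^2\Big].
\label{model}
\end{equation}
The Lagrangian of \cite{Peccei} is the case $N_f=2$, with
$\tau=f_\pi^2(m^o_\eta)^2/4$. I allow $\tau=\infty$, which imposes
$\sum_f\phi_f=\theta$, except when $N_f=2$, where it just gives back
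Eq.~(\ref{V0}). I also assume
\begin{equation}
\mu_u\Big(\sum_{f\neq u}\frac1{\mu_f}+\frac1\tau\Big)<1 .
\label{cond}
\end{equation}
This is the known condition for CP to be unbroken at $\theta=\pi$
\cite{Witten,DRVY}. In nature the left-hand side is about one half.

At a minimum, $\mu_f\sin\phi_f$ has a common value $\sigma=V'(\theta)$. Stability
in the direction $\delta\phi_u=-\delta\phi_f$ requires
$\mu_u\cos\phi_u+\mu_f\cos\phi_f\geq0$. The second term is the larger in modulus,
so $\cos\phi_f>0$ for all $f\neq u$. Absorbing multiples of $2\pi$ into
$\phi\equiv\phi_u$, one is left with
\begin{equation}
\theta=\phi+h(\sigma),\qquad \sigma=\mu_u\sin\phi,\qquad
h(\sigma)=\sum_{f\neq u}\arcsin\frac\sigma{\mu_f}+\frac\sigma\tau .
\label{kepler}
\end{equation}
Since $\mu_u|\cos\phi|/\sqrt{\mu_f^2-\sigma^2}\leq\mu_u/\mu_f$,
Eq.~(\ref{cond}) gives $d\theta/d\phi>0$. Thus $\sigma(\theta)$ is unique and
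analytic for real $\theta$. Equation (\ref{kepler}) generalizes Kepler's
equation, and I will follow the classical practice \cite{Watson} of studying its
harmonics in the complex plane.

Consider first $\phi=\pi+i\beta$. Then $\sigma=-is$, with $s=\mu_u\sinh\beta$,
and $\theta=\pi+ig(s)$, where
\begin{equation}
g(s)={\rm arcsinh}\frac s{\mu_u}-\sum_{f\neq u}{\rm arcsinh}\frac s{\mu_f}
-\frac s\tau .
\label{g}
\end{equation}
The combination
\begin{equation}
\sqrt{\mu_u^2+s^2}\;g'(s)=1-\sum_{f\neq u}\sqrt{\frac{\mu_u^2+s^2}{\mu_f^2+s^2}}
-\frac{\sqrt{\mu_u^2+s^2}}\tau
\end{equation}
starts out positive, has a negative derivative for $s>0$, and ends up negative.
Hence $g$ has a single critical point $s_*>0$, a maximum with $g''(s_*)<0$.
Because ${\rm arcsinh}(s/\mu_u)-{\rm arcsinh}(s/\mu_d)<\kappa_0$ for all $s$,
\begin{equation}
0<\kappa\equiv g(s_*)<\kappa_0 .
\label{kappa}
\end{equation}
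So there is a branch point at $\theta=\pi+i\kappa$, closer to the real axis than
that of $V_0$.

One must next exclude other singularities. I will show that $\sigma(\theta)$ is
analytic, with ${\rm Re}\,\sigma>0$, throughout the half-strip
$S=\{0<{\rm Re}\,\theta<\pi,\ {\rm Im}\,\theta>0\}$. Let $\Omega$ be the half-plane
${\rm Re}\,\sigma>0$ cut along $[0,\mu_u]$ and $[\mu_d,\infty)$. Each
$\sigma\in\Omega$ equals $\mu_u\sin\phi$ for just one $\phi\in S$. With principal
branches in $h$, Eq.~(\ref{kepler}) then defines an analytic function
$\theta(\sigma)$ on $\Omega$. Restrict it to $|\sigma|<R$, with $R$ large. The
pieces of the boundary are mapped as follows:

\noindent i. The positive imaginary axis goes monotonically into the positive
imaginary axis.

\noindent ii. The two sides of $[0,\mu_u]$ go into the real axis, and the
negative imaginary axis goes into the line ${\rm Re}\,\theta=\pi$.

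\noindent iii. On both sides of $[\mu_d,R]$, $\phi$ and $\arcsin(\sigma/\mu_d)$
each have real part $\pi/2$, and the other terms have nonnegative real parts. So
${\rm Re}\,\theta\geq\pi$.

\noindent iv. On the arcs $|\sigma|=R$ one has, uniformly,
${\rm Im}\,\phi=\ln(2R/\mu_u)+o(1)$ and
${\rm Im}\arcsin(\sigma/\mu_f)=\pm\ln(2R/\mu_f)+o(1)$, with the sign of
${\rm Im}\,\sigma$. On the upper arc, therefore,
${\rm Im}\,\theta\geq2\ln R-{\rm const}$. On the lower arc the logarithms of $u$
and $d$ cancel. A third flavor then makes ${\rm Im}\,\theta<0$, while the term
$\sigma/\tau$ makes either ${\rm Im}\,\theta<0$ or ${\rm Re}\,\theta>\pi$.

Now take any $\theta_0\in S$ and draw the horizontal ray from it to the left. For
large $R$ the image of the boundary crosses this ray exactly once, on piece i. By
the argument principle, $\theta(\sigma)=\theta_0$ has exactly one solution in
$\Omega$, and it is simple. The inverse $\sigma(\theta)$ is thus analytic in $S$
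and has a positive real part. Point iv also gives the bound
$|\sigma|\leq C e^{{\rm Im}\,\theta/2}$.

On the edges $0\leq\theta\leq\pi$ and $\theta=iy$, and on $\theta=\pi+iy$ with
$y<\kappa$, one has the explicit solutions found above, with $d\theta/d\phi>0$.
Their local continuations into $S$ lie in $\Omega$, so by uniqueness they
coincide with $\sigma(\theta)$. In particular, $\sigma(\theta)$ is the
continuation of $V'(\theta)$, and it is purely imaginary on the last two of these
edges.

The harmonics now follow from
\begin{equation}
(-1)^{n+1}n\,v_n=\frac2\pi\,{\rm Im}\int_0^\pi\sigma(\theta)e^{in\theta}d\theta .
\end{equation}
The bound on $\sigma$ allows one to move the contour onto the vertical edges of
$S$, where by Fatou's theorem the boundary values exist almost everywhere. The
left edge gives a real number and drops out. The right edge gives
\begin{equation}
n\,v_n=\int_\kappa^\infty\rho(y)\,e^{-ny}dy,\qquad
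\rho(y)=\frac2\pi\,{\rm Re}\,\sigma(\pi-0+iy)\geq0 .
\label{moments}
\end{equation}
Solving $g(s)=y$ just above the maximum of $g$, and taking the root in $\Omega$,
one finds
\begin{equation}
\rho(y)=\frac2\pi\sqrt{\frac{2(y-\kappa)}{|g''(s_*)|}}\;[1+O(y-\kappa)] .
\end{equation}
Hence all the $v_n$ with $n\geq1$ are strictly positive, and at large $n$
\begin{equation}
v_n=\sqrt{\frac2{\pi|g''(s_*)|}}\;n^{-5/2}e^{-n\kappa}\,[1+O(1/n)] .
\label{asym}
\end{equation}
Both the power and the exponent differ from the leading order behavior
$n^{-3/2}z^n$.

How big is the change? When $\mu_u$ and $\mu_d$ are small compared with the other
scales, the maximum lies at $\mu_d\ll s\ll\mu_s,\tau$. There
\begin{equation}
g(s)=\kappa_0-\frac D{4s^2}+\frac{3c}2\Big(\frac D{4s^2}\Big)^2-\frac s{\bar\tau}
+\dots,\qquad \frac1{\bar\tau}=\frac1\tau+\frac1{\mu_s}+\dots
\end{equation}
With $\lambda=(D/16\bar\tau^2)^{1/3}$, the maximum is at $s_*^2\simeq D/4\lambda$,
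and
\begin{equation}
\kappa=\kappa_0-3\lambda+\frac32c\lambda^2+O(\lambda^3).
\label{shift}
\end{equation}
The shift is of order $m_q^{2/3}$, so it cannot be seen at any finite order of the
chiral expansion. For example, with three flavors, $\tau=\infty$, $z=0.47$ and
$m_s=20m_d$, Eq.~(\ref{g}) gives $s_*=1.83\mu_d$ and $\kappa=0.612$, as does
Eq.~(\ref{shift}). The strange quark alone thus replaces $(0.47)^n$ by $(0.54)^n$.

\section{Chiral Dynamics to All Orders}
\label{chpt}

Equation (\ref{model}) leaves out pion loops, scalar mesons and much else. To see
what holds in QCD, I turn to the general two-flavor chiral Lagrangian \cite{GL},
whose constants contain the effects of all the heavier states. Electromagnetism
is neglected. Let $V^{(k)}$ be the term of order $p^{2k+2}$ in the vacuum energy,
and $v_n^{(k)}$ its harmonics. The aim is to find $v_n^{(k)}$ at large $n$, for
every $k$.

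Put $\theta$ into the mass matrix $\mu={\rm diag}(\mu_ue^{i\theta},\mu_d)$. Regard
$U\in SU(2)$ as a unit four-vector, and define two four-vectors $A$ and $B$, real
for real $\theta$, by
\begin{equation}
{\rm Tr}\,\mu^\dagger U=A\cdot U+i\,B\cdot U .
\end{equation}
Evaluating this on a diagonal $U$ gives
\begin{equation}
A^2,\,B^2=\mu_u^2+\mu_d^2\pm2\mu_u\mu_d\cos\theta,\qquad
A\cdot B=-2\mu_u\mu_d\sin\theta .
\end{equation}
In this notation the Lagrangian of \cite{GL} reads
\begin{equation}
L=\frac{F^2}2\,\partial_\nu U\cdot\partial^\nu U+A\cdot U
+\frac{\ell_7}{F^4}(B\cdot U)^2+\dots
\label{L}
\end{equation}
One expands about $U=A/|A|$, where $|A|=-V_0$. All three pions then have the mass
$M^2(\theta)=|A|/F^2$, and the components of $B$ along and across the vacuum
direction are
\begin{equation}
B_\parallel=-\frac{2\mu_u\mu_d\sin\theta}{|A|},\qquad |B_\perp|=\frac D{|A|}.
\label{Bcomp}
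\end{equation}
Both of these diverge where $|A|$ vanishes. This is why the higher orders matter.

The vacuum energy is the sum of all connected vacuum graphs, including the
reducible ones. Consider a graph with $L$ loops, whose vertex $i$ has $d_i$
derivatives, $a_i$ factors of $A$ and $b_i$ factors of $B$. By Weinberg's counting
\cite{Weinberg}, its order is $k=L+\sum_i(d_i/2+a_i+b_i-1)$. Let $J=\sum_ib_i$.
In dimensional regularization the only mass in the integrals is $M(\theta)$. The
renormalized graph is therefore $|A|^{k+1-J}$, times a homogeneous polynomial of
degree $J$ in $B_\parallel$ and $B_\perp$, times a polynomial of degree at most
$L$ in $\ln|A|$. By Eq.~(\ref{Bcomp}) it is a sum of terms
\begin{equation}
|A|^{1-3k+2\Delta}\,(\ln|A|)^j\times(\mbox{trigonometric polynomial in }\theta),
\qquad j\leq L,
\label{graph}
\end{equation}
where
\begin{equation}
\Delta=2k-J=2L+\sum_iw_i,\qquad w_i=d_i+2a_i+b_i-2 .
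\label{Delta}
\end{equation}

The vertices with $w\leq1$ are easily listed, since $d$ is even. Parity reflects
the three pion components of $U$ and $A$, and acts on $B$ with an extra minus
sign. A vertex with odd $b$ must therefore contain an $\epsilon$-tensor. For
$w\leq1$ the candidates are $(d,a,b)=(0,0,1)$, $(2,0,1)$, $(0,1,1)$ and $(0,0,3)$.
None has the four derivatives needed for a space-time $\epsilon$-tensor. The
flavor $\epsilon$-tensor needs four different vectors, and the only possibility,
$\epsilon(B,U,\partial_\nu U,\partial^\nu U)$, vanishes. For even $b$, the
vertices with $w\leq1$ are the three shown in Eq.~(\ref{L}), all with $w=0$, and
the term $B^2$. This last contains no fields and affects only $v_0$ and $v_1$.

It follows that there are just two classes of graphs:

\noindent i. Those with $\Delta=0$, which are trees made of leading order vertices
and $k$ insertions of $\ell_7$

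\noindent ii. Those with $\Delta\geq2$, which contain at most $\Delta/2$ logarithms

To pass to the harmonics, set $\theta=\pi+i(\kappa_0-t)$, so that
$A^2=Dt\,[1+O(t)]$. Since $A^2=\mu_d^2(1+ze^{i\theta})(1+ze^{-i\theta})$, the only
singularity of the terms (\ref{graph}) in the upper half-plane is, up to
periodicity, the one at $t=0$. Shift the contour of the Fourier integral upward
and wrap it around this point. Hankel's formula shows that a term $t^{-p}$
contributes to the coefficient of $e^{-in\theta}$ the amount
\begin{equation}
(-z)^n\,\frac{n^{p-1}}{\Gamma(p)},
\label{hankel}
\end{equation}
while a term $O(t^{-p}\ln^jt)$ contributes $O(z^nn^{p-1}\ln^jn)$ \cite{FO}. In
Eq.~(\ref{graph}), $p=(3k-1)/2-\Delta$. So class i is of order $z^nn^{(3k-3)/2}$,
and class ii is smaller by $O(n^{-2}\ln n)$. \emph{At every chiral order, the two
leading terms at large $n$ come from the $\ell_7$ trees alone.}

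These trees can be summed in any theory with the same $\ell_7$, and a convenient
one is Eq.~(\ref{model}) with $N_f=2$. In terms of
$\eta=(\theta-\phi_u-\phi_d)/2$, its potential is
$-\cos\eta\,A\cdot U+\sin\eta\,B\cdot U+2\tau\eta^2$. Eliminating $\eta$ in powers
of $1/\tau$ gives
\begin{equation}
-A\cdot U-\frac{(B\cdot U)^2}{8\tau}+\dots
\end{equation}
The omitted terms are multiples of $(A\cdot U)^a(B\cdot U)^b/\tau^{a+b-1}$, with
$b\geq2$ even and $a+b\geq3$, so they all have $w\geq2$. Hence, if one sets
\begin{equation}
\frac1\tau=\frac{8\ell_7}{F^4},
\label{match}
\end{equation}
the term of order $\tau^{-k}$ in this model has the same class i graphs as
$V^{(k)}$ in QCD. As this is an identity between power series, it holds for
either sign of $\ell_7$.

In the model, Eq.~(\ref{kepler}) says that $\sigma(\theta)=\sigma_0(\theta-\sigma/\tau)$,
where $\sigma_0=V_0'$. Lagrange's inversion formula gives the term of order $k$ as
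\begin{equation}
\sigma^{(k)}=\frac{(-\partial_\theta)^k\,\sigma_0^{k+1}}{(k+1)!\,\tau^k},
\qquad\mbox{or}\qquad
i\sigma^{(k)}=\frac{(-\partial_t)^k\,(i\sigma_0)^{k+1}}{(k+1)!\,\tau^k}.
\end{equation}
Here $i\sigma_0$ is positive for small $t>0$, and from Eq.~(\ref{V0})
\begin{equation}
(i\sigma_0)^2=\frac{\mu_u\mu_d}2\,
\frac{\sinh^2(\kappa_0-t)}{\cosh\kappa_0-\cosh(\kappa_0-t)}
=\frac D{4t}\Big[1-\frac32ct+O(t^2)\Big].
\end{equation}
The coefficient of $e^{-in\theta}$ in $i\sigma$ is $(-1)^nnv_n/2$, and
$-\partial_t$ multiplies such a coefficient by $n$. Using Eq.~(\ref{hankel}) with
$p=(k+1)/2$, one obtains
\begin{equation}
\frac{n\,v_n^{(k)}}2=\frac{z^nn^k}{(k+1)!\,\tau^k}\Big(\frac D4\Big)^p
\frac{n^{p-1}}{\Gamma(p)}\Big[1-\frac{3c\,p(p-1)}{2n}+O(n^{-2})\Big].
\end{equation}
Inserting Eq.~(\ref{match}) and restoring the graphs of class ii gives, finally,
for QCD with $\ell_7\neq0$ and for every fixed $k\geq0$,
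\begin{equation}
v_n^{(k)}=\frac{\sqrt D\,z^n}{2\,n^{3/2}}\;
\frac{x_n^k}{k!\,\Gamma\big(\frac{k+3}2\big)}
\Big[1-\frac{3c\,(k^2-1)}{8n}+O\Big(\frac{\ln n}{n^2}\Big)\Big].
\label{main}
\end{equation}
The expansion parameter, with $M\equiv M(0)$ the lowest order pion mass, is
\begin{equation}
x_n=\frac{4\ell_7\sqrt D}{F^4}\,n^{3/2}
=4\ell_7\,\frac{M^2}{F^2}\sqrt{\frac{1-z}{1+z}}\;n^{3/2}.
\label{x}
\end{equation}

Two cases can be checked against the literature. For $k=0$, Eq.~(\ref{main})
reproduces Eq.~(\ref{old}). For $k=1$, the known potential \cite{GM,GHPV} is, apart
from a constant and a multiple of $\cos\theta$,
\begin{equation}
V^{(1)}=-\frac{4\ell_7}{F^4}\,\sigma_0^2+\frac3{128\pi^2F^4}\,A^2\ln A^2 .
\end{equation}
Its harmonics are elementary:
\begin{equation}
v_n^{(1)}=\frac{Dz^n}{F^4}\Big[2\ell_7+\frac3{64\pi^2n^2}+O(n^{-3})\Big].
\label{NLO}
\end{equation}
The first term agrees with Eq.~(\ref{main}), there is no $1/n$ term, and the pion
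loop is down by $n^{-2}$, all as predicted.

\section{$Z_N$ Axion Models}

Take the limit of large odd $N$ and small quark masses, with $z$ and $x=x_N$
fixed. The terms displayed in Eq.~(\ref{main}) form series in $k$ which converge
for all $x$. Summing them, Eq.~(\ref{old}) is replaced by
\begin{equation}
m_a^2f_a^2=\sqrt{\frac D\pi}\,N^{3/2}z^N
\Big\{\Phi(x)+\frac{3c}{8N}\Big[1-\Big(x\frac d{dx}\Big)^2\Big]\Phi(x)
+O\Big(\frac{\ln N}{N^2}\Big)\Big\},
\label{new}
\end{equation}
where
\begin{equation}
\Phi(x)=\frac{\sqrt\pi}2\sum_{k\geq0}\frac{x^k}{k!\,\Gamma\big(\frac{k+3}2\big)}
=1+\frac{\sqrt\pi}2\,x+\frac{x^2}3+\dots
\end{equation}
As usual for a resummation, the error term has been established order by order in
the chiral expansion. It is not a uniform bound on the full series.

The function $\Phi$ is a Wright function, and its growth is known \cite{Wright}.
For $\ell_7>0$, write $x=2(\lambda N)^{3/2}$. This $\lambda$ is that of
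Eq.~(\ref{shift}), with $\bar\tau=F^4/8\ell_7$. Then
\begin{equation}
\Phi\simeq\frac{e^{3\lambda N}}{2\sqrt3\,\lambda N}\qquad(\lambda N\gg1).
\end{equation}
In the same limit, the relative $1/N$ correction in Eq.~(\ref{new}) tends to
$-\frac32c\lambda^2N$. One thus recovers the power of $N$ in Eq.~(\ref{asym}) and
both terms of the shift in Eq.~(\ref{shift}), which were found without any
expansion in graphs. These features are therefore not peculiar to the model.

For a numerical estimate I take $z=0.47$, $M=135$ MeV and $F=87$ MeV, so that
$x=5.78\,\ell_7N^{3/2}$. For $\ell_7$ I use the direct lattice result
$2.5(1.4)\times10^{-3}$ \cite{l7}. A more recent determination can be found in
\cite{l7new}, and the larger value $6.5(3.8)\times10^{-3}$ was used in \cite{GV}.
To the accuracy of Eq.~(\ref{new}), the ratio of $m_a^2$ to its leading order value
is
\begin{equation}
R_N=\Phi(x)-\frac{3c}{8N}\Big(x\frac d{dx}\Big)^2\Phi(x).
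\end{equation}
A dozen terms of the series suffice to give the following values of $R_N$:
\begin{center}
\begin{tabular}{c|cccc}
$10^3\,\ell_7$ & $\;N=9\;$ & $\;N=15\;$ & $\;N=25\;$ & $\;N=47\;$\\ \hline
1.1 & 1.15 & 1.4 & 1.9 & 4.9\\
2.5 & 1.4 & 1.9 & 4.0 & 25\\
3.9 & 1.6 & 2.7 & 7.7 & 100
\end{tabular}
\end{center}
For the central value, the first correction overtakes the leading term at
$N\simeq19$. The suppression that Eq.~(\ref{old}) attributes to $N=47$ is first
reached at $N=53$. At $N=47$ the effect is well above the factor of 3 by which the
error in $z=0.472(11)$ \cite{GV} changes $m_a^2$. These ratios are taken at fixed
$D$. Expressing $D$ through the physical $m_\pi^2f_\pi^2$, as in Eq.~(\ref{old}),
changes the normalization by about 10\%, independently of $N$.

The neglected terms should be small in this range. At $k=1$, Eq.~(\ref{NLO}) shows
that their relative size is about $1/N^2$. Moreover, the mass terms which are
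probed at complex $\theta$ are of order $s_*\simeq2\mu_d$, still far below
$\mu_s$. I make no claim for QCD as $N\to\infty$ at fixed quark masses, where the
graphs of class ii would have to be summed as well.

It remains to ask whether the strong CP problem is still solved. At leading order
$\theta=0$ is a minimum for odd $N$ \cite{Hook,DGQR}, but once the corrections
exceed the leading term this needs a new argument. In Eq.~(\ref{new}) it follows
from $\ell_7>0$, which makes $\Phi$ positive. The sign is essential: since
$\Phi(-4)\simeq-0.018$, a negative $\ell_7$ would turn $\theta=0$ into a maximum
for some odd $N$.

In the model of Sect.~\ref{exact} one can say more. Inserting Eq.~(\ref{moments})
into Eq.~(\ref{VN}) and summing the geometric series gives, for every $N\geq1$,
\begin{equation}
V_N'(\theta)=(-1)^{N+1}\,\frac N2\,\sin N\theta
\int_\kappa^\infty\frac{\rho(y)\,dy}{\cosh Ny-(-1)^N\cos N\theta}.
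\end{equation}
The integral is strictly positive, so the only stationary points are the zeros of
$\sin N\theta$. For even $N$, $\theta=0$ is always a maximum. For odd $N$ the
minima are exactly the $N$ degenerate points $\theta=2\pi j/N$, with
\begin{equation}
m_a^2f_a^2=\frac{N^2}4\int_\kappa^\infty\frac{\rho(y)\,dy}{\cosh^2(Ny/2)} .
\end{equation}
As in \cite{Hook,DGQR}, one must still select the minimum in which CP is conserved
in our own sector. The case $N=1$ is the ordinary axion. It gives the exact
potential of the Lagrangian used in \cite{Peccei}, in place of the cosine.

\section{Concluding Remarks}

The chiral expansion of the $n$-th harmonic of the axion potential is governed by
$\ell_7(m_\pi^2/f_\pi^2)\,n^{3/2}$, and not by $m_\pi^2/(4\pi f_\pi)^2$. The terms
which grow fastest with $n$ can be summed, and they move the nearest singularity
in $\theta$ by an amount of order $m_q^{2/3}$. The $Z_N$ axion remains
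exponentially light, but it is heavier than has been thought, by a factor which
itself grows exponentially. Limits and dark matter predictions which are quoted in
terms of $N$ should be recomputed with Eq.~(\ref{new}). Their accuracy will depend
on $\ell_7$ as much as on $m_u/m_d$.

\end{document}
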